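# Permanent Self-Trapping and Stepwise Relaxation between Fermi Superfluids Joined by a Quantum Point Contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point contact between two Fermi superfluids has been predicted to show Josephson oscillation, self-trapping, or decay by multiple Andreev reflection. In this Letter we find the boundaries between these regimes and the long-time fate of each, keeping the imbalance and the phase as quantum operators. We prove that self-trapping is permanent in a window of imbalances, for all but an exponentially small fraction of trap asymmetries. The upper edge of this window does not depend on the transmission. Above it we solve the dynamics asymptotically at any transmission. The imbalance relaxes in discrete steps and stops with its initial energy reduced modulo twice the gap. The final state therefore alternates between Josephson oscillation and self-trapping as the initial imbalance grows.

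---

Two-terminal transport with cold atoms differs from its solid-state counterpart in that no battery holds the bias fixed. The reservoirs are finite, and one watches an atom number imbalance relax. When two Fermi superfluids are joined by a quantum point contact (QPC), this relaxation is non-exponential and has been attributed to multiple Andreev reflection (MAR) [1]. Yao, Liu, Sun and Zhai [2] proposed that a tunable barrier brings MAR, self-trapping [3] and Josephson oscillation into one device. They inserted the dc current and first harmonic of the fixed-bias problem into classical equations of motion, and obtained a schematic diagram of the three regimes.

Much is known about the contact when the bias is prescribed. At low bias, the MAR current results from Zener transitions between Andreev levels [4,5]. Recent work extends this picture to a time-dependent bias at arbitrary transmission [6], and the Keldysh approach to entropy transport [7]. The quantum dynamics of the phase has been studied within the Andreev doublet, without the continuum [8]. For bosons in a symmetric double well, quantum dynamics destroys self-trapping after a finite time [9].

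This leaves open where the boundaries lie for the closed fermionic system, whether self-trapping lasts, and where the MAR decay ends. Fixed-bias currents cannot settle these questions. They are dissipative at every bias, whereas a finite system may lack the energy to break even one pair. Here we answer all three by keeping the quantum phase and the continuum together. The stability results are theorems, valid to all orders in the tunneling. The decay results are leading-order asymptotics for large atom number and small bias.

## *Setup.*

We take the geometry of Ref. [2] at zero temperature and set $\hbar=1$. The reservoirs hold $N$ atoms in total and have chemical potential $\mu$ and gap $\Delta$. They are joined by one short channel with transmission probability $\tau$, and we write $r=\sqrt{1-\tau}$.

Let $n=(N_L-N_R)/2=N\delta n/2$. For small $\delta n$, the equation of state $\mu_{L,R}=\mu(1\pm\delta n)^{2/3}$ gives the charging energy and bias

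$$
W(n)=\frac{n^2}{2C}=\frac{N\mu}{3}\delta n^2,\qquad V=\frac nC,\qquad C=\frac{3N}{8\mu}. \tag{1}
$$

Measured from the minimum of $W$, the imbalance takes the values $n=m+\nu$ with $m$ an integer. The offset $\nu\in[0,1)$ is set by the asymmetry of the trap. A tilt of only $1/C$ sweeps its whole range.

## *Model and Method.*

The Hamiltonian is

$$
H=W(\hat n)+H_J(\hat\chi),\qquad H_J=H_L+H_R+e^{-i\chi}\hat T+e^{i\chi}\hat T^\dagger . \tag{2}
$$

Here $H_{L,R}$ are BCS Hamiltonians, $\hat T\propto\sum_\sigma\psi^\dagger_{R\sigma}\psi_{L\sigma}$ is the local tunneling, and $[\hat\chi,\hat n]=i$. The superfluid phase difference is $2\chi$. Setting $\chi=Vt$ recovers the fixed-bias problem. A dimensionless hopping amplitude $\mathcal T$ corresponds to $\tau=4\mathcal T^2/(1+\mathcal T^2)^2$ [10].

We work at even fermion parity. The constraint that ties the parity of $m$ to that of the left reservoir commutes with $H$ and affects none of the estimates.

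At fixed $\chi$ and for a wide band, the contact has one spin-degenerate Andreev level $E_A=\Delta\sqrt{1-\tau\sin^2\chi}$, and the continuum contributes no phase-dependent energy [11]. Measured from the ground state at $\chi=0$, the empty and doubly occupied level have energies

$$
U_\mp(\chi)=\Delta\mp E_A(\chi). \tag{3}
$$

Every other even state has energy at least $2\Delta$. We define

$$
E_J=\Delta(1-r),\qquad E_J'=\Delta(1+r),\qquad E_*=2\Delta .
$$

The proofs use only four properties:

- $H_J(\chi)\ge U_-(\chi)\ge0$, and $\max U_-=E_J$.
- $H_J$ has no spectrum in $(E_J,E_J')$.
- $H_J(\chi)$ has at most two levels below $E_*$.
- $J=\|\hat T\|$ is finite.

The last property requires a finite bandwidth. The first three then serve as definitions of $E_J$, $E_J'$ and $E_*$, which tend to the values above for a wide band.

The initial state is the ground state of a tilted trap, released at $t=0$. It has $\chi\approx0$ and energy $E_0=W(n_0)$. With the plasma frequency $\omega_J=\sqrt{\tau\Delta/C}$, its number variance is $C\omega_J/2$, so its energy variance is $E_0\omega_J$. At fixed $E_0$ the energy becomes sharp as $N\to\infty$.

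We need four tools. The first two are exact, and the last two are asymptotic.

**Counting levels.** Let $\Lambda(\chi)$ project on the levels of $H_J(\chi)$ below $E_*$. Then $H\ge W+E_*-E_*\Lambda$. On the spectral subspace of $H$ below $E_*-\eta$, we therefore have $\langle W+\eta\rangle<E_*\langle\Lambda\rangle$. The dimension of this subspace is thus at most the trace of $E_*(W+\eta)^{-1/2}\Lambda(W+\eta)^{-1/2}$, which is the Birman–Schwinger bound. Since $\Lambda(\chi)$ has rank at most two, the dimension is at most

$$
\sum_m\frac{2E_*}{W(m+\nu)+\eta}\le 2E_*\left(\pi\sqrt{\frac{2C}{\eta}}+\frac1\eta\right)\equiv M(\eta). \tag{4}
$$

**A forbidden strip of imbalances.** Let $\Pi$ be the spectral projector of $H$ on $[E-w,E+w]$, with $E>E_J$. Choose $a<E$ inside the gap $(E_J,E_J')$. Take $w\le E-a$ small enough that $a$ lies at least $4w$ from both gap edges.

The values $n\ge0$ with $|W(n)+a-E|\le w$ form an interval. Its center is $n_c$ and its half-length is $w/V_c$, where $V_c=n_c/C$. Classical orbits on $U_-$ with $n>0$ and energy in the window lie entirely above this strip.

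In the spirit of Combes and Thomas [12], define

$$
G(n)=\kappa\max\{0,\;w/V_c-|n-n_c|\},\qquad \kappa=\ln(1+w/2J).
$$

The function $f=e^G-1$ vanishes outside the strip and obeys $|f(n\pm1)-f(n)|\le(e^\kappa-1)e^{G(n)}$. Consider the identity

$$
(H_J-a)f\Pi=f\Pi(H-E)-(W+a-E)f\Pi+[H_J,f]\Pi ,
$$

and put $X=\|f\Pi\|$. The left side has norm at least $4wX$. The three terms on the right have norms at most $wX$, $wX$ and $2J(e^\kappa-1)(X+1)=w(X+1)$. Hence $X\le1$ and $\|e^G\Pi\|\le2$.

Now cut the $m$ axis between $m_c-1$ and $m_c=\lfloor n_c\rfloor$. Both sites lie within 2 of $n_c$. Any normalized state in the window therefore has amplitude on them at most

$$
\beta=2\exp[-\kappa(w/V_c-2)]. \tag{5}
$$

At fixed $E$ we have $V_c\propto N^{-1/2}$, so $\beta$ is exponentially small in $\sqrt N$.

**Crossing the strip.** For $E>E_*$ and $V\ll\tau\Delta$, we treat $W(n)$ as a slowly varying potential. Write $E-W(n)=\Delta(1+u)$, so that

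$$
n(u)=\sqrt{2C(E-\Delta-\Delta u)}.
$$

The gap corresponds to $|u|<r$. There, a local wave $e^{-in\chi}$ requires a complex $\chi$ at which $H_J$ has the level $\Delta(1+u)$. We compare the possible decay rates $y=\mathrm{Im}\,\chi$.

- The levels $U_\pm$ give $\chi=\pi/2+iy$ with $\tau\sinh^2y=r^2-u^2$.
- The levels $U_\pm+\Omega$, with continuum energy $\Omega\ge2\Delta$, give $\chi=iy$ with $\tau\sinh^2y\ge(2-u)^2-1$. This exceeds the first value by at least $2(1-u)^2+\tau>0$.
- Levels with one Andreev quasiparticle do not depend on $\chi$ and give no solution.

The slowest decaying wave is thus the one that connects $U_-$ to $U_+$. Airy matching at the two band edges gives the transition probability $P=\exp(-2\int y\,dn)$ per passage through $\chi=\pi/2$. No geometric prefactor arises, because time reversal combined with left–right reflection makes $H_J(\chi)$ real in a fixed basis. Integrating by parts and substituting $|u|=r\sin\vartheta$ gives

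$$
\ln P(E)=-2\int_0^{\pi/2}\frac{r\sin\vartheta\;d\vartheta}{\sqrt{1-r^2\sin^2\vartheta}}\,\big[n(-r\sin\vartheta)-n(r\sin\vartheta)\big]. \tag{6}
$$

Airy matching assumes $P\ll1$, which fails only for $r^2\lesssim V/\Delta$. In that case the avoided crossing is far from the continuum, and the Landau–Zener formula gives $P=e^{-\pi r^2\Delta/V}$ with $V=n(0)/C$. This is the small-$r$ limit of Eq. (6), so Eq. (6) covers both cases.

For $E\gg\Delta$ the bracket equals $2r\Delta\sin\vartheta/V$, and

$$
P=e^{-S\Delta/V},\qquad S=4[\mathsf K(r)-\mathsf E(r)], \tag{7}
$$

where $\mathsf K$ and $\mathsf E$ are complete elliptic integrals of modulus $r$. This limit reproduces the fixed-bias exponent [4,5]. Equation (6) extends it down to threshold, where the bias changes appreciably within one period.

**Ejecting the pair.** After the transition the phase climbs $U_+$. It reaches the continuum edge at $\chi=\pi$ with velocity $V_*=\sqrt{2(E-2\Delta)/C}$. We now measure $\chi$ from that point.

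The local Nambu amplitudes obey

$$
g^{-1}\psi_{L,R}=\mathcal T\sigma_ze^{\pm i\chi\sigma_z}\psi_{R,L},\qquad g=-\frac{\varepsilon+\Delta\sigma_x}{\zeta},\qquad \zeta=\sqrt{\Delta^2-\varepsilon^2}.
$$

Near $\varepsilon=\Delta$, $g^{-1}$ equals $-\zeta/2\Delta$ on the component $\sigma_x=1$ and $2\Delta/\zeta$ on the component $\sigma_x=-1$. Call the first component $A_{L,R}$ and eliminate the second. To leading order in $\chi$, the combinations $A_\pm=A_L\pm iA_R$ decouple:

$$
\zeta A_\pm=\mp\sqrt\tau\,\Delta\,\chi\,A_\pm . \tag{8}
$$

A bound state needs $\zeta>0$. The occupied combination $A_+$ therefore loses its bound state at $\chi=0$, and the empty combination $A_-$ gains one. Both quasiparticles escape, and the contact returns to $U_-$.

To find their energies, put $\chi=V_*t$ and $A_+=\int d\omega\,F(\omega)e^{-i(\Delta+\omega)t}$. Equation (8) becomes $\zeta F=i\sqrt\tau\Delta V_*F'$. For $\omega<0$, $|F|$ is constant and describes the incoming level. For $\omega>0$, $\zeta=-i\sqrt{2\Delta\omega}$, and the drop of $|F|^2$ is the emitted probability. The kinetic energy of each quasiparticle thus exceeds $\omega$ with probability

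$$
\left|\frac{F(\omega)}{F(0)}\right|^2=e^{-(\omega/\epsilon)^{3/2}},\qquad \epsilon=\left(\frac{9\tau\Delta V_*^2}{32}\right)^{1/3}. \tag{9}
$$

This is Demkov's detachment problem [13], which also appears in Refs. [6,14]. Recoil during the escape is negligible if $E-2\Delta\gg\omega_J$. Only a fraction of order $(V/\tau\Delta)^{1/2}$ of the quasiparticles has $\omega\lesssim V$ and is still near the contact one period later.

## *Controlled Transport.*

By Eq. (1), the energies $E_J$ and $E_*$ correspond to the imbalances

$$
\boxed{\;\delta n_J=\sqrt{\frac{3\Delta\,(1-\sqrt{1-\tau})}{N\mu}},\qquad \delta n_*=\sqrt{\frac{6\Delta}{N\mu}}\;} \tag{10}
$$

For fixed $0<\tau<1$ and large $N$, they divide the dynamics as follows.

| Initial imbalance | Behavior | Status |
|---|---|---|
| $\delta n_0<\delta n_J$ | Josephson oscillation | Theorem |
| $\delta n_J<\delta n_0<\delta n_*$ | Permanent self-trapping | Theorem |
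| $\delta n_0>\delta n_*$ | MAR cascade, ending in one of the above | Asymptotic |

Let $\Theta$ project on $m\ge m_c$. Then $\langle\Theta\rangle$ is the probability that the imbalance is still on the positive side of the cut.

**Theorem.** *Fix a contact with $E_J<E_J'$ and an energy $E$. Take $w$ small enough and independent of $N$. For large $N$ and any normalized state in the range of $\Pi$:*

1. *If $E<E_*$, the state is a finite superposition of eigenstates, so its motion is quasiperiodic.*
2. *If $E<E_J$, the infinite-time average of $\langle n\rangle$ is $O(e^{-c\sqrt N})$ for some $c>0$.*
3. *If $E>E_J$, then $|d\langle\Theta\rangle/dt|\le J\beta^2$.*
4. *If $E_J<E<E_*$, then with $M=M(w)$,*
$$
\sup_t\big|\langle\Theta\rangle_t-\langle\Theta\rangle_0\big|\le\frac{2J}{w}\sqrt{M\beta} \tag{11}
$$
*for all offsets $\nu$ outside a set of measure at most $4CwM^2\sqrt\beta$.*

Since $C\propto N$ and $M=O(\sqrt N)$, both bounds in part 4 are exponentially small in $\sqrt N$. Part 1 is immediate from Eq. (4). We prove the other parts as we follow the transitions between the regimes.

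**Josephson → self-trapping.** For part 2, the time average is a weighted mean of $\langle n\rangle$ over eigenstates. It suffices to treat one eigenstate $\psi$ with energy $E'\le E+w<E_J$.

Choose $b>0$ and an arc $I$ around the maximum of $U_-$ on which $U_-\ge E+w+2b$. Put $h(\chi)=\sqrt{2Cb}\;\mathrm{dist}(\chi,I^c)$. Integration by parts gives

$$
\langle e^h\psi|H-E'|e^h\psi\rangle=\frac{\|h'e^h\psi\|^2}{2C}.
$$

Together with $H\ge U_-\ge0$, this implies $\int_Ie^{2h}|\psi|^2d\chi\le E'/b$. So $\psi$ is exponentially small in $\sqrt C$ on the middle half of $I$.

The current $j=\mathrm{Re}(\psi^\dagger\hat n\psi)$ of an eigenstate is independent of $\chi$, and $\langle n\rangle=2\pi j$. Averaging $j$ over the middle half of $I$ and using $\|\hat n\psi\|^2\le2CE'$ proves part 2.

For part 3, write $H=(H_>\oplus H_<)+B$. Here $H_>$ and $H_<$ are the restrictions of $H$ to the two sides of the cut, and $B$ is the hopping across it. The commutator $[H,\Theta]=[B,\Theta]$ has norm $J$ and acts only on the two sites next to the cut. Equation (5) then gives part 3, and also $\|B\Pi\|\le J\beta$.

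For part 4, take $E+3w<E_*$ and set $d=w\sqrt\beta\le w$. By the min–max principle and Eq. (4), each of $H_>$ and $H_<$ has at most $M$ levels below $E_*-w$. Call $\nu$ *resonant* if such a level of $H_>$ lies within $2d$ of such a level of $H_<$.

We first show that resonances are rare. Up to a multiple of the identity,

$$
H(\nu)=H(0)+\nu\,(m-m_c)/C .
$$

The levels of $H_>$ are therefore nondecreasing in $\nu$, while those of $H_<$ fall at a rate of at least $1/C$. Each of the at most $M^2$ pairs is resonant on a set of measure at most $4dC$. This gives the stated exceptional set.

Now let $\nu$ be nonresonant, and let $\psi_i$ be orthonormal eigenstates of $H$ spanning the window. Each satisfies

$$
\|(H_>\oplus H_<-E_i)\psi_i\|\le J\beta .
$$

At least one block has no spectrum within $d$ of $E_i$. The component of $\psi_i$ in that block then has norm at most $J\beta/d$. Hence $\|\Theta\psi_i-s_i\psi_i\|\le J\beta/d$, with $s_i=0$ or $1$.

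The operator $Q=\sum_is_i|\psi_i\rangle\langle\psi_i|$ is exactly conserved. Summing over at most $M$ states gives $\|\Theta\Pi-Q\|\le\sqrt M\,J\beta/d$. So $\langle\Theta\rangle_t$ stays within this distance of the constant $\langle Q\rangle$ for all $t$, which is Eq. (11). ∎

The mechanism resembles the localization of a particle in a slightly asymmetric double well [15]. A perfectly symmetric trap is resonant, so there is no conflict with Ref. [9].

**Self-trapping → MAR.** Above $E_*$, the phase advances by $\pi$ along $U_-$ in a time

$$
t_p(E)=\int_0^\pi d\chi\,\sqrt{\frac{C}{2\,[E-U_-(\chi)]}} .
$$

Each period starts on $U_-$ with the previously emitted quasiparticles gone, so the periods are independent trials. With probability $P(E)$, a period ends in the step

$$
E\to E-2\Delta-\omega_1-\omega_2, \tag{12}
$$

where $\omega_{1,2}$ are drawn from Eq. (9). Otherwise $E$ is unchanged. Equations (6), (9) and (12) determine the whole relaxation. In particular, the lifetime of a rotating state is $t_p/P$ above threshold and infinite below it.

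For $E\gg\Delta$, each step takes a mean time $t_p/P$ with variance $t_p^2(1-P)/P^2$, where $t_p=\pi/V$. A bias interval $dV$ contains $CV\,dV/2\Delta$ steps. We sum over steps and use the variable $x=S\Delta/V$. The time to go from $x_0$ to $x$ has mean and variance

$$
\bar t=t_0\int_{x_0}^x\frac{e^z}{z^2}\,dz,\qquad \mathrm{Var}\,t=\frac{\pi^2C}{2\Delta}\int_{x_0}^x\frac{e^{2z}-e^z}{z}\,dz, \tag{13}
$$

with $t_0=\pi CS/2$.

These expressions hold while one step changes $x$ only slightly, that is, for $2x^3\ll C\Delta S^2$. Many steps then contribute, and the distribution is Gaussian. Multiplying $\mathrm{Var}\,t$ by $\dot n^2=(2\Delta/\pi)^2e^{-2x}$ gives the variance of $n$ at fixed time. Any initial variance enters with the factor $e^{-2(x-x_0)}$. For $x-x_0\gg1$ we obtain

$$
\delta n(t)\simeq\frac{3S\Delta}{4\mu\,[\ln(t/t_0)+2\ln\ln(t/t_0)]},\qquad \frac{\mathrm{Var}\,n}{\bar n}\simeq\frac1{S(\tau)} . \tag{14}
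$$

The apparent saturation in Ref. [2] is therefore a logarithmic creep that forgets the initial imbalance. The mean in Eq. (14) also follows from the known current [5]. The variance shows that the ratio of shot-to-shot fluctuations to the mean depends on the transmission alone.

**MAR → final state.** The cascade stops at the first energy $E_\infty$ below $2\Delta$. The contact is then on $U_-$ at $\chi\approx0$, as in a fresh preparation with energy $E_\infty$.

At fixed $E_0$, the kinetic energies in Eq. (12) vanish as $N\to\infty$. Hence $E_\infty=E_0\bmod2\Delta$, and the peak imbalance of the final motion is

$$
\boxed{\;\delta n_\infty=\delta n_*\sqrt{\mathrm{frac}\!\left(\delta n_0^2/\delta n_*^2\right)}\;} \tag{15}
$$

where frac denotes the fractional part. The final state is a Josephson oscillation if this fractional part is below $(1-r)/2$, and is permanently self-trapped otherwise. The long-time diagram is thus a repeating sequence of bands in $\delta n_0^2$.

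We next find how many bands survive at finite $N$. Put $\lambda=\omega_J/\Delta$ and $k=E_0/2\Delta$, with $1\ll k\ll\lambda^{-2}$. The $j$th step from the end has $\epsilon_j\simeq\Delta(9\lambda^2j/8)^{1/3}$.

The distribution (9) has mean $\Gamma(\tfrac53)\epsilon\approx0.903\,\epsilon$. Its variance is $[\Gamma(\tfrac73)-\Gamma(\tfrac53)^2]\epsilon^2\approx0.376\,\epsilon^2$. Different steps are independent up to corrections of relative order $\epsilon/\Delta$. We sum over the $2k$ quasiparticles and add the initial variance $E_0\omega_J$. Then $E_\infty$ is a Gaussian wrapped modulo $2\Delta$, with center and variance

$$
E_0-1.41\,\lambda^{2/3}k^{4/3}\Delta,\qquad \sigma^2=\left(2\lambda k+0.49\,\lambda^{4/3}k^{5/3}\right)\Delta^2 . \tag{16}
$$

The first Fourier coefficient of this distribution, which measures the contrast of the bands, is $e^{-\pi^2\sigma^2/2\Delta^2}$. Once $\sigma\gtrsim\Delta$, $E_\infty$ is uniform on $[0,2\Delta)$. The two outcomes then occur with probabilities

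$$
p_{\rm Josephson}=\frac{1-\sqrt{1-\tau}}2,\qquad p_{\rm trapped}=\frac{1+\sqrt{1-\tau}}2 . \tag{17}
$$

## *Tuning Transport with the Barrier.*

At fixed $\tau<1$, the last steps take a time exponential in $\sqrt N$. Lowering the barrier removes this delay.

For $r^2\ll\lambda$ we have $P\simeq1$ at every step, and the discharge finishes in a time of about $\pi n_0/2\Delta$. Equation (15) still gives the final amplitude. The avoided crossing is now passed diabatically, so the phase ends up swinging in the potential $\Delta(1-\cos\chi)$. Its period is $4\sqrt{C/\Delta}\,\mathsf K(\delta n_\infty/\delta n_*)$. Even a ballistic contact therefore leaves an oscillating imbalance, whose mean peak value is $\tfrac23\delta n_*$ once the bands are washed out.

The parameters of Ref. [2] are $N=2\times10^5$, $\mu=0.59E_F$ and $\Delta=0.68E_F$. They give $C\Delta\approx8.6\times10^4$ and $\delta n_*\approx5.9\times10^{-3}$. Near full transmission, about twenty bands keep a contrast above $1/e$.

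Reading the $\mathcal T$ of Ref. [2] as the hopping amplitude, we find the following.

- For $\mathcal T=0.9$, $S\approx0.035$ and $x\approx0.03/\delta n$. Their cases A and B are the early and late parts of one relaxation curve. The last step lasts at most about $7\times10^5/\Delta$, roughly nine times the ballistic discharge time from $\delta n_0=0.5$.
- For $\mathcal T=0.5$, $S\approx1.33$. Their case C lies above $\delta n_*$ and is metastable, with $P\sim e^{-60}$.

At $\mathcal T=0.5$ we also get $\delta n_J\approx2.6\times10^{-3}$, below the value $0.005$ used for their Josephson trace. Their evolution equation does not display its normalization by $N$, so we do not compare traces point by point.

## *Outlook.*

We have located the boundaries between the three transport regimes and proved that the Fermi junction has a window of permanent self-trapping. We have also shown that the MAR decay is a finite cascade whose end point depends periodically on the initial energy.

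The constant $\kappa$ in the theorem depends on the bandwidth and is not sharp. The sharp decay exponent, Eq. (6), and the cascade built on it are asymptotic derivations. The closed forms also assume a transmission that is constant across the gap.

The model leaves out phonons, thermal quasiparticles, and the return of emitted quasiparticles from the edge of the trap. In an experiment these will limit the duration of both the creep and the trapping, and their rates are the natural next thing to calculate.
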